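\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Growth of Pythagoras numbers in cyclotomic and multiquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the ring of integers of the $N$-th real cyclotomic field has Pythagoras number $N^{1+o(1)}$, with no restriction on the prime factors of $N$. For the field generated by the square roots of the first $r$ primes congruent to $1$ modulo $4$, the Pythagoras number is $2^r$ up to powers of $r$. In both families it thus grows almost linearly with the degree.
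\end{abstract}
\maketitle

\section{Introduction}

By Lagrange's theorem, any sum of squares in $\Z$ can be rewritten with four terms. The \emph{Pythagoras number} $P(R)$ of a commutative ring $R$ is the least $n$ such that every sum of squares in $R$ is a sum of $n$ squares, or $\infty$ if there is no such $n$. For a number field $K$, Siegel showed that $P(K)\le4$ \cite{Siegel}. The rings of integers $\mc O_K$ of totally real number fields behave differently: Scharlau \cite{Scharlau} found multiquadratic fields for which $P(\mc O_K)$ is arbitrarily large.

This raises the question of how $P(\mc O_K)$ depends on the degree $d=[K:\Q]$. Kala and Yatsyna \cite{KY} bounded it by a function of $d$, which is at most $\exp(O(\sqrt d))$ by \cite{BCIL}. Daans, Gajović, Man and Yatsyna \cite{DGMY} pointed out that even the expected behaviour in large degree is unclear. They studied two families, namely multiquadratic fields containing the square roots of many primes $p\equiv1\pmod4$, and the real cyclotomic fields $K_N^+=\Q(\zeta_N+\zeta_N^{-1})$, $\zeta_N=\ee^{2\pi i/N}$, with $N$ a power of such a prime. In both cases they proved that the Pythagoras number is infinite in the limit. At finite level their lower bounds, like Scharlau's, are at most logarithmic in $d$.

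In this paper we determine the exponent of growth for cyclotomic fields, for all conductors.

\begin{thm}\label{thm:cyc}
As $N\to\infty$, we have
\[
P(\mc O_{K_N^+})=N^{1+o(1)}.
\]
For odd primes $p$, we have $p/(\log p)^4\ll P(\mc O_{K_p^+})\ll p\log p$.
\end{thm}

Since $K_N^+$ has degree $\varphi(N)/2=N^{1-o(1)}$, this says that the Pythagoras number is $d^{1+o(1)}$. For multiquadratic fields we obtain a lower bound which is exponential in the number of primes. It needs no growth condition on these primes, and it contains \cite[Theorem~1.1]{DGMY}.

\begin{thm}\label{thm:mq}
Let $K$ be a compositum of real quadratic fields, of finite or infinite degree, containing $\sqrt{p_1},\dots,\sqrt{p_r}$ for distinct primes $p_i\equiv1\pmod4$. Then
\[
P(\mc O_K)\gg 2^r/r^4,
\]
with an absolute implied constant. If $p_1,\dots,p_r$ are the first $r\ge2$ such primes and $K=\Q(\sqrt{p_1},\dots,\sqrt{p_r})$, then also $P(\mc O_K)\ll 2^r\,r\log r$.
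\end{thm}

The substance of both theorems lies in the lower bounds. The arguments in \cite{Scharlau,DGMY} analyse the representations of an explicit element. We count instead, in an arithmetic analogue of the dimension counts for real polynomials in \cite{CLR}. In Section~\ref{sec:many} we encode every map $\{1,\dots,D\}\to\{1,\dots,k\}$ in a sum of squares whose suitably normalised trace is of order $D$, where both $D$ and $k$ are $d^{1-o(1)}$. We then show that there are only $(nd^{o(1)})^D$ sums of $n$ squares with such a small trace, which forces $n\ge d^{1-o(1)}$.

For Theorem~\ref{thm:mq} and for prime conductors, the second step follows from a twist of the trace form (Section~\ref{sec:large}). For general $N$ it requires a sharp count of short vectors in $\Z[\zeta_N]$, which occupies Section~\ref{sec:count}. Loxton's theorem \cite{Loxton} writes a cyclotomic integer of mean square $T$ as a sum of at most $T^{1+o(1)}$ roots of unity. This does not suffice here, as we need the logarithm of the count up to a factor $1+o(1)$. The upper bounds are proved in Section~\ref{sec:upper}, starting from an argument of Eisenbrand and Shmonin \cite{ES}.

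\section{Many sums of squares of small trace}\label{sec:many}

In this section, $K$ is a totally real algebraic field, and $\lambda\colon K\to\Q$ is a linear form such that $\|x\|^2=\lambda(x^2)$ is positive definite. We call elements $f_1,\dots,f_b;\,v_1,\dots,v_D$ of $\mc O_K$ a \emph{free configuration} if the $bD$ products $f_tv_a$ are linearly independent over $\Q$ modulo the $\Q$-span of all products $v_av_{a'}$.

\begin{lem}\label{lem:label}
Given a free configuration, suppose that $\|\sum_{t\in I}f_t\|^2\le Q$ for all $I\subseteq\{1,\dots,b\}$. Then for $1\le k\le2^b$, there are at least $k^D$ sums of squares $\alpha$ in $\mc O_K$ with
\[
\lambda(\alpha)\le kQ+\sum_{a=1}^D\|v_a\|^2.
\]
\end{lem}
\begin{proof}
Fix distinct subsets $I_1,\dots,I_k$ of $\{1,\dots,b\}$, and put $u_i=\sum_{t\in I_i}f_t$. For a map $\pi\colon\{1,\dots,D\}\to\{1,\dots,k\}$ and signs $\epsilon_a$, consider
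\[
\alpha=\sum_{i=1}^k\Bigl(u_i+\sum_{\pi(a)=i}\epsilon_av_a\Bigr)^2.
\]
The average of $\lambda(\alpha)$ over all signs is $\sum\|u_i\|^2+\sum\|v_a\|^2$, so for each $\pi$ some choice of signs gives the required bound. Modulo the span of the $v_av_{a'}$, we have
\[
\alpha-\sum_iu_i^2\equiv2\sum_a\epsilon_a\sum_{t\in I_{\pi(a)}}f_tv_a.
\]
Hence $\alpha$ determines each set $I_{\pi(a)}$, and therefore $\pi$.
\end{proof}

For a Euclidean lattice $L$, write $\theta_L(z)=\sum_{x\in L}\exp(-z\|x\|^2)$. By Poisson summation,
\begin{equation}\label{eq:coset}
\sum_{x\in L+c}\exp(-z\|x\|^2)\le\theta_L(z)\qquad(c\in L\otimes\R).
\end{equation}
If all nonzero vectors of $L$ have length at least $1$, then
\begin{equation}\label{eq:decay}
\theta_L(z)-1\le\ee^{z_0-z}(\theta_L(z_0)-1)\qquad(z\ge z_0).
\end{equation}
We note that $\theta_\Z(1)<2$.

\begin{prop}\label{prop:ortho}
Suppose that $\mc O_K$ contains a free configuration with $D\le2^b$, in which the $f_t$ are orthonormal and $\|v_a\|=1$ for all $a$. Suppose also that $\theta_{\mc O_K}(z)\le\exp(m\ee^{-z})$ for all $z\ge1$, where $m\ge D$. Then $P(\mc O_K)\gg D^2/(b^2m)$.
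\end{prop}
\begin{proof}
Put $n=P(\mc O_K)$ and $k=\lfloor D/(2b^2)\rfloor$. We may assume that $n$ is finite and $k\ge8$, since otherwise the claim is trivial. Let $z=\log k-1\ge1$ and $T=D+kb$. At most $\ee^{zT}\theta_{\mc O_K}(z)^n$ tuples $y\in\mc O_K^n$ satisfy $\sum\|y_j\|^2\le T$. Lemma~\ref{lem:label} thus gives
\[
D\log k\le(\log k-1)(D+kb)+\ee nm/k.
\]
As $kb\log k\le kb^2\le D/2$, we obtain $n\ge kD/(2\ee m)$.
\end{proof}

\section{Fields with large Pythagoras numbers}\label{sec:large}

We now prove the lower bounds. The \emph{standard norm} of an algebraic number $x$ is the square root of the mean of $|x'|^2$ over its conjugates $x'$. It is at least $1$ for nonzero algebraic integers. We also use some well-known twisted trace forms with orthonormal bases, cf.~\cite{BOV}.

\subsection{Multiquadratic fields}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mq}]
Write $K=K_0(\sqrt{p_1},\dots,\sqrt{p_r})$, where $K_0$ is generated by square roots of integers prime to $p_1\cdots p_r$. No prime ramifies in two of the fields $K_0,\Q(\sqrt{p_1}),\dots,\Q(\sqrt{p_r})$, so
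\[
\mc O_K=\mc O_{K_0}\otimes\mc O_{\Q(\sqrt{p_1})}\otimes\dots\otimes\mc O_{\Q(\sqrt{p_r})}.
\]
For a prime $p\equiv1\pmod 4$, the field $\Q(\sqrt p)$ has a unit $\eta>1$ of norm $-1$. Then $\eta/\sqrt p$ is a totally positive generator of the codifferent. The form $\Tr(\eta xy/\sqrt p)$ on $\mc O_{\Q(\sqrt p)}$ is therefore positive definite and unimodular of rank two, and so has an orthonormal basis. Let $\lambda$ be the tensor product of the linear forms $\Tr(\eta x/\sqrt p)$, for $p=p_1,\dots,p_r$, and of the mean of the conjugates on $K_0$. Then $\mc O_K$ is an orthogonal sum of $2^r$ copies of $\mc O_{K_0}$ with its standard norm.

We bound $\theta_{\mc O_{K_0}}$ uniformly. Every number field inside $K_0$ lies in a compositum of $\Q(\zeta_8)$ and fields $\Q(\sqrt{p^*})$, where $p$ is an odd prime and $p^*=\pm p\equiv1\pmod4$. With the standard norm, the integers of this compositum form the tensor product of $\Z[\zeta_8]\cong\Z^4$ and the lattices with basis $1,(1+\sqrt{p^*})/2$. This basis has squared Gram--Schmidt lengths $1$ and $p/4$. Applying \eqref{eq:coset} to one Gram--Schmidt coordinate at a time, we get
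\[
\theta_{\mc O_{K_0}}(1)\le\prod_{s\text{ odd, squarefree}}\theta_\Z\Bigl(\prod_{p\mid s}\frac p4\Bigr)^4.
\]
The product converges, because $\prod_{p\mid s}(p/4)\gg\sqrt s$. By \eqref{eq:decay}, there is an absolute constant $C\ge1$ such that $\theta_{\mc O_K}(z)\le\exp(C2^r\ee^{-z})$ for $z\ge1$.

We may assume $r\ge4$. Choose $c$ with $r<2^c\le2r$, and put $D=2^{r-c}$. Let $f_0,\dots,f_{2^c-1}$ be the tensor product of the orthonormal bases for $p_1,\dots,p_c$. Let $v_1,\dots,v_D$ be the corresponding basis of $K'=\Q(\sqrt{p_{c+1}},\dots,\sqrt{p_r})$. We claim that the orthonormal elements
\[
f_tv_1\quad(1\le t\le r);\qquad f_0v_a\quad(1\le a\le D)
\]
form a free configuration. Indeed, the elements $f_0v_1\cdot f_tv_a$, for $0\le t\le r$ and $1\le a\le D$, are linearly independent, and those with $t=0$ span $f_0^2K'$, which contains all $f_0v_a\cdot f_0v_{a'}$. Proposition~\ref{prop:ortho} with $b=r$ and $m=C2^r$ gives $P(\mc O_K)\gg2^r/r^4$.
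\end{proof}

\subsection{Real cyclotomic fields}

Let $N$ be large, $d=\varphi(N)/2$, and $\omega(j)=\zeta_N^j+\zeta_N^{-j}$. Recall that $\mc O_{K_N^+}=\Z[\omega(1)]$, and that $\omega(0),\dots,\omega(d-1)$ are linearly independent over $\Q$. Put
\[
b=\lceil\log_2N\rceil,\quad D=\Bigl\lfloor\frac d{6(2b+1)}\Bigr\rfloor,\quad W=(2b+1)D,\quad j_a=2W+(a-1)(2b+1)\quad(1\le a\le D).
\]
The integers $j_a\pm t$ with $1\le t\le b$ are distinct and lie in $(W,3W)$, whereas $|j_a-j_{a'}|<W$ and $4W\le j_a+j_{a'}<d$. Since $\omega(i)\omega(j)=\omega(i+j)+\omega(i-j)$, the elements
\begin{equation}\label{eq:config}
\omega(1),\dots,\omega(b);\qquad\omega(j_1),\dots,\omega(j_D)
\end{equation}
form a free configuration.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cyc} for prime conductors]
Let $N=p$ and $s_j=(\zeta_p^j-\zeta_p^{-j})/(\zeta_p-\zeta_p^{-1})$. This is a monic integer polynomial of degree $j-1$ in $\omega(1)$, so $s_1,\dots,s_d$ is an integral basis. We have
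\[
(2-\omega(2))s_is_j=\omega(i-j)-\omega(i+j).
\]
Hence the basis is orthonormal for $\lambda(x)=\Tr_{K_p^+/\Q}((2-\omega(2))x)/p$. The same identity shows that $s_1,\dots,s_b;\,s_{j_1},\dots,s_{j_D}$ is a free configuration. Proposition~\ref{prop:ortho} with $m=3d$ gives $P(\mc O_{K_p^+})\gg p/(\log p)^4$.
\end{proof}

For general $N$ we use the standard norm, and write $\|y\|^2=\sum\|y_j\|^2$ for tuples. Two roots of unity have inner product
\begin{equation}\label{eq:gram}
\langle\xi,\xi'\rangle=\mu(m)/\varphi(m),\qquad m\text{ the order of }\xi/\xi'.
\end{equation}
Most of the $\omega(j)$ have squared norm close to $2$, and there are roughly $(nN/T)^T$ ways to distribute $T$ of them among $n$ coordinates. The next proposition says that there are not many more tuples of this size.

\begin{prop}\label{prop:count}
Let $0<\varepsilon<1/2$, and let $N$ be sufficiently large in terms of $\varepsilon$. If $n\ge1$ and $nN^\varepsilon\le T\le N$, then
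\[
\#\bigl\{y\in\mc O_{K_N^+}^n\bigm|\|y\|^2\le2T\bigr\}\le\bigl(nN^{1+\varepsilon}/T\bigr)^T.
\]
\end{prop}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cyc}, assuming Proposition~\ref{prop:count}]
The roots of unity $\zeta_N^{2j_a}$ are distinct, and only finitely many roots of unity have degree below a given bound. So \eqref{eq:gram} yields $\sum_a\|\omega(j_a)\|^2=(2+o(1))D$. We apply Lemma~\ref{lem:label} to \eqref{eq:config}, with $\lambda=\Tr/d$, $Q=4b^2$ and $k=\lfloor D/b^3\rfloor$. This gives $k^D$ sums of squares $\alpha$ with $\lambda(\alpha)\le2T$, where $T=(1+o(1))D$. Both $k$ and $T$ are $N^{1-o(1)}$.

Fix $0<\varepsilon<1/2$. If all these $\alpha$ were sums of $n=\lfloor N^{1-2\varepsilon}\rfloor$ squares, Proposition~\ref{prop:count} would give
\[
N^{(1-o(1))D}=k^D\le N^{(1-\varepsilon+o(1))D},
\]
which is false for large $N$.
\end{proof}

\section{Counting short cyclotomic integers}\label{sec:count}

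This section proves Proposition~\ref{prop:count}. We expand $y$ in roots of unity and predict each coefficient from the earlier ones, as in Babai's nearest plane algorithm \cite{Babai}, but in a random order. The main cost of describing $y$ is to say where the prediction is badly wrong. We show that almost all such places lie near at most about $T$ conjugate pairs of centres.

Throughout, $N\to\infty$, and all estimates are uniform in $n$, $T$ and $y$. We put
\[
\tau=\varepsilon/20,\qquad\ell=\log\log N,\qquad w=\exp(\ell^{1/10}),\qquad r=\lceil\ell^2\rceil,
\]
and write $\mu_m$ for the group of $m$-th roots of unity.

\subsection{Prediction in a random order}

For a prime $p$, put $\eta_p=\frac1p\sum_{j<p}\frac1j$ and $\rho_p=1+\eta_p-\frac1p\ge1$. As Euler's constant is less than $0.6$,
\begin{equation}\label{eq:eta}
\eta_p\le\frac{\log p+0.6}p,\qquad\log\rho_p\le\frac{\log p-0.4}p.
\end{equation}
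Order $\mu_p$ uniformly at random. Let $a$ be a function from $\mu_p$ to a Euclidean space, and put $\|a\|^2=\sum_\gamma\|a(\gamma)\|^2$. If $\gamma\in\mu_p$ is not the first element, let $a_{<\gamma}$ be the mean of $a$ over the predecessors of $\gamma$, let $a_{\ne\gamma}$ be its mean over $\mu_p\setminus\{\gamma\}$, and define
\[
\nabla_pa(\gamma)=a(\gamma)-a_{<\gamma},\qquad Y_{p,\gamma}a=\frac{p-1}p(a_{<\gamma}-a_{\ne\gamma}).
\]
If $\gamma$ is the first element, set $Y_{p,\gamma}a=0$.

\begin{lem}\label{lem:one}
\begin{enumerate}
\item If $a$ has sum zero, then $\nabla_pa(\gamma)=\frac p{p-1}(a(\gamma)-Y_{p,\gamma}a)$ whenever $\gamma$ is not first, and
\[
\E\sum_{\gamma\text{ not first}}\|\nabla_pa(\gamma)\|^2=\rho_p\,\frac p{p-1}\|a\|^2.
\]
\item For every $a$ and fixed $\gamma$, the map $Y=Y_{p,\gamma}$ satisfies
\[
\E\,Ya=0,\qquad\|Ya\|\le\|a\|,\qquad\E\|Ya\|^2\le\frac{\eta_p}p\|a\|^2,\qquad\E\|Ya\|^4\le\frac2{p^2}\|a\|^4.
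\]
\end{enumerate}
\end{lem}
\begin{proof}
(1): The first identity holds because $a_{\ne\gamma}=-a(\gamma)/(p-1)$. The value of $a$ in a given place of the order has expected squared norm $\|a\|^2/p$, and the values in two different places have expected inner product $-\|a\|^2/(p(p-1))$. The element with $j$ predecessors thus contributes $(1+1/j)\|a\|^2/(p-1)$. Now sum over $1\le j<p$.

(2): The number $j$ of predecessors of $\gamma$ is uniform in $\{0,\dots,p-1\}$. Given $j\ge1$, they form a uniform sample without replacement from $\mu_p\setminus\{\gamma\}$. So $Ya$ has conditional mean zero, and $\|Ya\|^2$ has conditional mean at most $\|a\|^2/(jp)$. Also $\|Ya\|^2\le\|a\|^2/j$ by Cauchy--Schwarz, since the squares of the coefficients of $a_{<\gamma}-a_{\ne\gamma}$ add up to $1/j-1/(p-1)$. Averaging over $j$ gives the claims.
\end{proof}

Let $R$ be the product of the primes $p\le w$ dividing $N$, and $M$ the product of the other primes dividing $N$. We treat the small primes as one block, and put
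\[
L=\Z[\zeta_R],\qquad H=L\otimes\R,\qquad\kappa=M/\varphi(M)\ll\ell,\qquad\Lambda=\prod_{p\mid M}\rho_p.
\]

\begin{lem}\label{lem:small}
There is $z\ll w\log w$ with $\theta_L(z)\le2$. Moreover, $\Lambda w\log w=o(\log N)$.
\end{lem}
\begin{proof}
Let $L_1=\Z[\zeta_m]$ and $L_2=\Z[\zeta_{mp}]$ with $p\nmid m$. Write $x\in L_2$ as $\sum_{\gamma\in\mu_p}a(\gamma)\gamma$ with $a(\gamma)\in L_1$, and let $\bar a$ be the mean of $a$. Then \eqref{eq:gram} gives Cassels' identity $\|x\|^2=\frac p{p-1}\|a-\bar a\|^2$ \cite{Cassels}. By Lemma~\ref{lem:one}(1) and Jensen's inequality, for $t>0$,
\[
\exp(-\rho_pt\|x\|^2)\le\E\exp\Bigl(-t\sum_\gamma\|\nabla_pa(\gamma)\|^2\Bigr).
\]
For a fixed order we may normalise the first value of $a$ to be zero. Summing over the other values from last to first with \eqref{eq:coset}, we obtain $\theta_{L_2}(\rho_pt)\le\theta_{L_1}(t)^{p-1}$. By \eqref{eq:decay}, $\theta_{L_1}(z)\le2$ therefore implies $\theta_{L_2}(\rho_p(z+\log2p))\le(1+\frac1{2p})^{p-1}\le2$.

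Start from $\theta_\Z(1)\le2$, and adjoin the primes dividing $R$ in increasing order. Mertens' estimates and \eqref{eq:eta} give $\prod_{p\le q\le w}\rho_q\ll w/p$, where $q$ runs over primes. So we arrive at
\[
z\ll w+\sum_{p\le w}\frac wp\log2p\ll w\log w.
\]
Finally, the primes $p>\log N$ dividing $N$ satisfy $\sum(\log p)/p\le1$. Hence
\[
\log\Lambda\le1+\sum_{w<p\le\log N}\frac{\log p-0.4}p=\ell-\log w-0.36\log\ell+O(1),
\]
and $\Lambda w\log w\ll\ell^{-0.26}\log N$.
\end{proof}

Let $\Gamma=\{1,\dots,n\}\times(\mu_N/\mu_R)$ be the set of \emph{positions}. We represent the classes in $\mu_N/\mu_R$ by the elements $\xi=\zeta_N^i\prod_{p\mid M}\gamma_p$, with $0\le i<N/(RM)$ and $\gamma_p\in\mu_p$, and call the $\gamma_p$ the \emph{coordinates} of $(j,\xi)$. The group $\mu_M$ acts freely on $\Gamma$. On the Euclidean space $H^\Gamma$, let $E_p$ be the operator of averaging over $\mu_p$-orbits. The $E_p$ are commuting orthogonal projections; put $\Pi=\prod_{p\mid M}(1-E_p)$.

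Every $y\in\Z[\zeta_N]^n$ can be written as $y_j=\sum_\xi X(j,\xi)\xi$ with $X\in L^\Gamma$. By \eqref{eq:gram}, $\|y\|^2=\kappa\|\Pi X\|^2$. The function
\[
F=\kappa\Pi X,\qquad\text{for which}\quad\|F\|^2=\kappa\|y\|^2,
\]
depends only on $y$: by polarisation, $F(j,\xi)$ is the orthogonal projection of $y_j\xi^{-1}$ to $H$. In particular, if $y$ is real, then $\|F(g)\|$ is invariant under the involution $\iota(j,\xi)=(j,\xi^{-1})$ of $\Gamma$.

Order the groups $\mu_p$, for $p\mid M$, independently at random. Call a position \emph{active} if none of its coordinates is first. On active positions, define the \emph{error}
\[
e=\Bigl(\prod_{p\mid M}\nabla_p\Bigr)X=\kappa^{-1}\Bigl(\prod_{p\mid M}\nabla_p\Bigr)F,
\]
where $\nabla_p$ acts on the coordinate $\gamma_p$. The two expressions agree since $\nabla_pE_p=0$. Applying Lemma~\ref{lem:one}(1) to each prime gives
\begin{equation}\label{eq:energy}
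\E\sum_{g\text{ active}}\|e(g)\|^2=\Lambda\|y\|^2.
\end{equation}
Any $p-1$ elements of $\mu_p$ form a basis of $\Z[\zeta_p]$, so we may choose $X$ to be supported on the active positions. List these lexicographically. Then $e(g)-X(g)$ is a fixed linear combination of earlier values of $X$. Thus, for fixed orders,
\begin{equation}\label{eq:triangular}
\text{$e$ determines $y$, and the coset $e(g)+L$ is determined by the earlier values of $e$.}
\end{equation}

\subsection{Light and heavy positions}

For a set $J$ of primes dividing $M$, put $p_J=\prod_{p\in J}p$, and let $m_J(g)$ be the sum of $\|F(h)\|^2$ over the orbit $h\in g\mu_{p_J}$. Then
\begin{equation}\label{eq:mass}
\sum_gm_J(g)=p_J\,\kappa\|y\|^2.
\end{equation}
Let $\mc P$ be the set of primes $p\mid M$ with $p\le(\log N)^4$. Call $J$ \emph{short} if $J\subseteq\mc P$ and $|J|\le r$. Call $g$ \emph{light} if $m_J(g)\le(1-3\tau)^2$ for all short $J$, and \emph{heavy} otherwise. These notions do not depend on the orders.

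\begin{lem}\label{lem:light}
The expected number of light active positions $g$ with $\|e(g)\|\ge1-\tau$ is $o(\|y\|^2)$.
\end{lem}
\begin{proof}
For a position $g$ with coordinates $\gamma_p$, the maps $Y_p=Y_{p,\gamma_p}$ are independent. Let $t_J=t_J(g)\in H$ be the result of applying $\bigotimes_{p\in J}(-Y_p)$ to the restriction of $F$ to $g\mu_{p_J}$. By Lemma~\ref{lem:one}, we have $\|t_J\|^2\le m_J(g)$, and $e(g)=\sum_Jt_J$ if $g$ is active. A multilinear expression in $t_{J_1},\dots,t_{J_s}$ has expectation zero if some prime belongs to exactly one of the $J_i$.

We first discard the sets that are not short. By \eqref{eq:eta}, we have $\sum_{p\mid M}\eta_p\le2\ell$ for large $N$, and the primes outside $\mc P$ contribute at most $2(\log N)^{-3}$ to this sum. Therefore
\[
\sum_{J\text{ not short}}\prod_{p\in J}\eta_p\le2(\log N)^{-3}\ee^{2\ell}+2^{-r}\ee^{4\ell}\ll\frac1{\log N}.
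\]
By Lemma~\ref{lem:one}(2) and \eqref{eq:mass}, it follows that
\begin{equation}\label{eq:far}
\sum_g\E\Bigl\|\sum_{J\text{ not short}}t_J(g)\Bigr\|^2\le\kappa\|y\|^2\sum_{J\text{ not short}}\prod_{p\in J}\eta_p=o(\|y\|^2).
\end{equation}

For the short sets we use a fourth moment. Let $\mc Q$ be the set of quadruples $(J_1,\dots,J_4)$ of short sets, not all equal, such that no prime belongs to exactly one of them. Put
\[
\Omega(g)=\sum_{\mc Q}\E\prod_{i=1}^4\|t_{J_i}(g)\|.
\]
Given a quadruple in $\mc Q$, let $k_p$ be the number of $i$ with $p\in J_i$. Put $c_p(0)=1$, $c_p(2)=c_p(3)=\eta_p/p$ and $c_p(4)=2/p^2$. For $k=2,3,4$ and arbitrary vector-valued functions $a_i$ on $\mu_p$, Hölder's inequality and Lemma~\ref{lem:one}(2) give $\E\prod_{i\le k}\|Y_pa_i\|\le c_p(k)\prod_{i\le k}\|a_i\|$. Using this for one prime at a time, we find
\[
\E\prod_i\|t_{J_i}(g)\|\le\prod_pc_p(k_p)\prod_im_{J_i}(g)^{1/2}.
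\]
If $g$ is light, then $m_{J_i}(g)^{1/2}\le m_{J_i}(g)^{1/4}$. By Hölder's inequality and \eqref{eq:mass}, we have $\sum_g\prod_im_{J_i}(g)^{1/4}\le\kappa\|y\|^2\prod_pp^{k_p/4}$. As the $J_i$ are not all equal, some $k_p$ is $2$ or $3$. Summing over $\mc Q$ thus gives
\begin{equation}\label{eq:Omega}
\sum_{g\text{ light}}\Omega(g)\le\kappa\|y\|^2\Bigl(\prod_{p\mid M}\Bigl(1+\frac2p+\frac{10\eta_p}{p^{1/4}}\Bigr)-\prod_{p\mid M}\Bigl(1+\frac2p\Bigr)\Bigr)\ll\frac{\kappa^3}{w^{1/5}}\|y\|^2=o(\|y\|^2).
\end{equation}
Here we used $\prod_{p\mid M}(1+2/p)\le\kappa^2$ and $\sum_{p>w}\eta_pp^{-1/4}\ll w^{-1/5}$.

Now let $g$ be light. With $J,J'$ running over short sets, put
\[
t=\sum_Jt_J,\quad A=\sum_J\|t_J\|^2,\quad U=\sum_{J\ne J'}\langle t_J,t_{J'}\rangle,\quad V=\sum_{J\ne J'}\|t_J\|^2\|t_{J'}\|^2.
\]
Then $\E\,U^2\le\Omega(g)$ and $\E\,V\le\Omega(g)$. Moreover, $A^2\le(1-3\tau)^2A+V$, so
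\[
\|t\|^2=A+U\le(1-3\tau)^2+\sqrt V+|U|.
\]
Hence $\|t\|\ge1-2\tau$ implies $\sqrt V+|U|\ge\tau$, which has probability at most $8\Omega(g)/\tau^2$. If $\|e(g)\|\ge1-\tau$, then either this happens, or the sum over the sets that are not short has norm at least $\tau$. The lemma follows from \eqref{eq:far} and \eqref{eq:Omega}.
\end{proof}

Define the \emph{distance} between positions $g$ and $h$ as the least size of a set $J\subseteq\mc P$ with $h\in g\mu_{p_J}$, and as $\infty$ if there is no such set. It satisfies the triangle inequality and is preserved by $\iota$.

\begin{lem}\label{lem:heavy}
Let $N$ be large, and let $S$ be a set of heavy positions at pairwise distances greater than $4r$. Then $|S|\le(1+7\tau)\|y\|^2$.
\end{lem}
\begin{proof}
For $g\in S$, choose a short $J$ with $m_J(g)>(1-3\tau)^2$. Let $u_g\in H^\Gamma$ be the restriction of $F$ to $g\mu_{p_J}$, extended by zero and scaled to norm $1$. Put $u=\sum_{g\in S}u_g$. Since $\Pi F=F$,
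\begin{equation}\label{eq:CS}
(1-3\tau)^2|S|^2\le\langle F,u\rangle^2\le\kappa\|y\|^2\langle u,\Pi u\rangle.
\end{equation}
We majorise $\Pi$ as in Brun's pure sieve. For $I\subseteq\mc P$, write $E_I=\prod_{p\in I}E_p$ and $\Pi_I=\prod_{p\in I}(1-E_p)$. The Bonferroni inequalities, applied on the joint eigenspaces of the $E_p$, give
\[
\Pi\le\Pi_{\mc P}\le\Psi\le\Pi_{\mc P}+\sum_{|I|=2r+1}E_I,\qquad\text{where }\Psi=\sum_{|I|\le2r}(-1)^{|I|}E_I.
\]
For distinct $g,h\in S$, the supports of $u_g$ and $u_h$ are at distance greater than $2r$, so $\langle u_g,\Psi u_h\rangle=0$.

As $u_g$ is supported on a single $\mu_{p_J}$-orbit, we have $\langle u_g,E_Iu_g\rangle=1/p_I$ whenever $I\cap J=\emptyset$. It follows that
\[
\langle u_g,\Pi_{\mc P}u_g\rangle\le\langle u_g,\Pi_{\mc P\setminus J}u_g\rangle=\prod_{p\in\mc P\setminus J}\Bigl(1-\frac1p\Bigr)=\frac{1+o(1)}\kappa,
\]
because $r/w=o(1)$ and $\sum_{p\mid M,\,p\notin\mc P}1/p=o(1)$. Using $E_I\le E_{I\setminus J}$, we also get
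\[
\sum_{|I|=2r+1}\langle u_g,E_Iu_g\rangle\le2^r\sum_{|I|>r}\frac1{p_I}\le2^{-r}\prod_{p\mid M}\Bigl(1+\frac4p\Bigr)\le2^{-r}\kappa^4=o(1/\kappa).
\]
Thus $\langle u,\Pi u\rangle\le(1+o(1))|S|/\kappa$. Insert this into \eqref{eq:CS}, and note that $(1-3\tau)^{-2}<1+7\tau$ for $0<\tau\le1/40$.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\mc Y$ be the set to be counted, and put $B=8\Lambda T$. For $y\in\mc Y$ and given orders, let $Z$ be the set of active positions with $\|e(g)\|\ge1-\tau$. By \eqref{eq:energy}, Lemma~\ref{lem:light} and Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq:good}
\sum_g\|e(g)\|^2\le B,\quad\text{and $Z$ contains only $o(T)$ light positions.}
\end{equation}
We can therefore fix the orders so that \eqref{eq:good} holds for at least half of the $y\in\mc Y$. We count only these $y$.

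We first bound the number of possible sets $Z$. All balls of radius $4r$ in $\Gamma$ have the same size $\beta$, and $\log\beta\ll r\ell\ll\ell^3$. Call $g=(j,\xi)$ \emph{exceptional} if it is within distance $4r$ of $\iota g$. Then $\xi^2$ lies in a fixed set of $\beta$ elements of the cyclic group $\mu_N/\mu_R$, so there are at most $2n\beta\le T$ exceptional positions.

Choose a maximal $\iota$-invariant set $S$ of non-exceptional heavy positions at pairwise distances greater than $4r$. Since $y$ is real, $\iota$ preserves heaviness. So every non-exceptional heavy position $g$ is within distance $4r$ of $S$, as otherwise we could add $g$ and $\iota g$. By Lemma~\ref{lem:heavy}, $S$ consists of at most $(1+7\tau)T$ pairs $\{g,\iota g\}$.

A set with at most $x$ elements has at most $(\ee x/s)^s$ subsets of size at most $s$, for $0<s\le x$. Taking $x=2nN$, and using $n\le T$, we see that the number of choices for $S$ is at most
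\[
(6nN/T)^{(1+7\tau)T}\le(nN/T)^TN^{7\tau T+o(T)}.
\]
Given $S$, the heavy positions lie in a known set of size at most $T+3T\beta\le4B\beta$. As $|Z|\le4B$, there are at most $(\ee\beta)^{4B}$ choices for the heavy part of $Z$. By \eqref{eq:good}, there are at most $(nN+1)^{o(T)}=N^{o(T)}$ choices for its light part.

Next we fix $Z$ and run through the active positions in lexicographic order. By \eqref{eq:triangular}, the coset $e(g)+L$ is known when we reach $g$. Suppose that $g\notin Z$ and that this coset contains a vector $c$ with $\|c\|<\tau$. Then $e(g)-c$ is an element of $L$ of length less than $1$, so $e(g)=c$ is forced. Call all other active positions \emph{unforced}. They satisfy $\|e(g)\|\ge\tau$, so there are at most $B/\tau^2$ of them.

Take $z$ from Lemma~\ref{lem:small}. At an unforced position, the sum of $\frac12\exp(-z\|e(g)\|^2)$ over all possible values of $e(g)$ is at most $1$, by \eqref{eq:coset}. Summing from the last position to the first, we obtain
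\[
\sum_{y\text{ with the given }Z}\ \prod_{g\text{ unforced}}\tfrac12\exp(-z\|e(g)\|^2)\le1.
\]
Hence at most $2^{B/\tau^2}\ee^{zB}$ tuples $y$ give the same set $Z$.

Finally, $B(1+\log\beta+\tau^{-2}+z)\ll T\Lambda w\log w=o(T\log N)$ by Lemma~\ref{lem:small}. Altogether $|\mc Y|\le(nN/T)^TN^{7\tau T+o(T)}$, and $7\tau<\varepsilon$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The root discriminant of $K_N^+$ is at most $N$. That of the last field in Theorem~\ref{thm:mq} is $\sqrt{p_1\cdots p_r}=\exp(O(r\log r))$. So the following proposition completes the proofs of Theorems~\ref{thm:cyc} and~\ref{thm:mq}.

\begin{prop}\label{prop:upper}
A totally real number field $K$ of degree $d\ge2$ and root discriminant $\delta$ satisfies $P(\mc O_K)\ll d\log(d\delta)$.
\end{prop}

We view $\mc O_K$ as a lattice in $\R^d$ through the embeddings $\sigma$ of $K$, and write $\Sigma$ for the set of sums of squares in $\mc O_K$. A box with sides parallel to the axes and volume at most $\nu^d$ contains at most $(\nu+1)^d$ points of $\mc O_K$. Indeed, it can be cut into $(\lfloor\nu\rfloor+1)^d$ boxes of volume less than $1$, and two points in one of these differ by an integer of absolute norm less than $1$. The next lemma is the argument of \cite{ES}.

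\begin{lem}\label{lem:ES}
If $\alpha\in\Sigma$ has norm at most $\nu^d$, then $\alpha$ is a sum of at most $4d\log_2(\nu+1)$ squares.
\end{lem}
\begin{proof}
Write $\alpha=\sum_{i=1}^sc_ix_i^2$ with $x_i\in\mc O_K$, positive rational integers $c_i$, and $s$ minimal. All subset sums of the $x_i^2$ lie in the box $\prod_\sigma[0,\sigma(\alpha)]$. If $2^s>(\nu+1)^d$, then $\sum_{i\in I}x_i^2=\sum_{i\in I'}x_i^2$ for some disjoint $I\ne\emptyset$ and $I'$. Subtracting $\min_{i\in I}c_i$ from the coefficients in $I$ and adding it to those in $I'$ lowers $s$, a contradiction. Now apply Lagrange's theorem to each $c_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $0\ne\alpha\in\Sigma$ have norm $\nu^d$. Put $X=d\delta$ and $w_\sigma=\sqrt{\sigma(\alpha)/\nu}$, so that $\prod w_\sigma=1$. For $i=0,1,2$, define a norm on $\R^d$ by $|x|_i=\max_\sigma|x_\sigma|/w_\sigma^i$.

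Every point of $\R^d$ is within $X$ of $\mc O_K$ in each of these norms. To see this, divide the coordinates by $w_\sigma^i$. A nonzero vector of the dual lattice then has coordinate product at least $\delta^{-d}$ in absolute value, and hence Euclidean length at least $\sqrt d/\delta$. By \cite[Theorem~2.2]{Ban}, the covering radius of a lattice of rank $d$, multiplied by the length of a shortest nonzero dual vector, is at most $d/2$. This gives the claim.

Call $x$ \emph{small} if $|x|_1\le X^{O(1)}$, and \emph{moderate} if $|x|_2\le X^{O(1)}$, with absolute implied constants. A product of two small elements is moderate.

We first show that every moderate $\beta\in\Sigma-\Sigma$ is a difference of two moderate elements of $\Sigma$. Since squaring is additive modulo $2$, we can write $\beta=\gamma^2+2\beta'$ with $\gamma,\beta'\in\mc O_K$. Reducing $\gamma$ modulo $2$ makes $\gamma$ small and $\beta'$ moderate. Choose $a\in\mc O_K$ with $X\le\sigma(a)/w_\sigma\le3X$ for all $\sigma$. By the covering bound for $|\cdot|_0$, each class modulo $a$ has a representative $x$ with $|x|_1\le3X^2$. Take small $u\equiv\beta'$ and $v\equiv1$ modulo $a$. Then $c=(\beta'-uv)/a$ is a small integer, and
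\[
\beta=\bigl(\gamma^2+(u+v)^2+(a+c)^2\bigr)-\bigl(u^2+v^2+a^2+c^2\bigr).
\]

For each $\sigma$, choose $x_\sigma\in\mc O_K$ within $X$, in the norm $|\cdot|_1$, of $3dXw_\sigma$ times the $\sigma$-th unit vector. Let $\mc W$ be the set of elements of $\Sigma-\Sigma$ that lie between $0$ and $\sum_\sigma x_\sigma^2$ in every embedding. These are moderate. Choose a maximal subset $\{\beta_1,\dots,\beta_m\}$ of $\mc W$ with distinct subset sums. Counting points in a box gives $2^m\le(mX^{O(1)}+1)^d$, so $m\le X^{O(1)}$. By maximality, each element of $\mc W$ is a combination of the $\beta_i$ with coefficients $0,\pm1$. Write $\beta_i=\beta_i^+-\beta_i^-$ with moderate $\beta_i^\pm\in\Sigma$, and put $B=\sum_i(\beta_i^++\beta_i^-)$. Then $B$ is moderate and $B+\mc W\subseteq\Sigma$.

If $\nu\le2|B|_2$, we are done by Lemma~\ref{lem:ES}. Otherwise the vector $h=(\sigma(\alpha-B)/(\nu w_\sigma^2))_\sigma$ lies in $[\frac12,1]^d$. The vector $(\sigma'(x_\sigma)^2/w_{\sigma'}^2)_{\sigma'}$ has $\sigma$-th entry at least $4d^2X^2$ and all other entries in $[0,X^2]$. After scaling, these vectors are the columns of a matrix $1+A$, where $A$ is nonnegative with row sums at most $1/2$. The map $s\mapsto h-As$ is a contraction of $[0,1]^d$, and its fixed point yields real numbers $t_\sigma\ge0$ with $\alpha-B=\sum_\sigma t_\sigma x_\sigma^2$. Hence
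\[
\alpha=\sum_\sigma\lfloor t_\sigma\rfloor x_\sigma^2+(B+\beta)\qquad\text{for some }\beta\in\mc W.
\]
The first sum needs at most $4d$ squares. The element $B+\beta\in\Sigma$ is moderate, so it needs $O(d\log X)$ squares by Lemma~\ref{lem:ES}.
\end{proof}

\section{Open problems}

Our lower bounds rest on a supply of integers that are much shorter than the discriminant would suggest. They therefore say nothing about general totally real fields, and leave open the question from \cite{DGMY} of whether infinitely many totally real number fields satisfy $P(\mc O_K)=3$. Closer to the present results, we ask the following.

\begin{enumerate}
\item What is the exact order of magnitude of $P(\mc O_{K_p^+})$? In particular, is it $o(p)$?
\item Is there $c>0$ such that $P(\mc O_K)\gg[K:\Q]^c$ for all real abelian number fields $K$?
\item Can one write down an explicit sum of squares in $\mc O_{K_N^+}$ that requires $N^{1-o(1)}$ squares?
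\end{enumerate}

\begin{thebibliography}{DGMY25}
\bibitem[Bab86]{Babai} L.~Babai, \emph{On Lovász' lattice reduction and the nearest lattice point problem}, Combinatorica \textbf{6} (1986), 1--13.
\bibitem[Ban93]{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.
\bibitem[BCIL19]{BCIL} C.~N.~Beli, W.~K.~Chan, M.~I.~Icaza and J.~Liu, \emph{On a Waring's problem for integral quadratic and Hermitian forms}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5505--5527.
\bibitem[BOV04]{BOV} E.~Bayer-Fluckiger, F.~Oggier and E.~Viterbo, \emph{New algebraic constructions of rotated $\Z^n$-lattice constellations for the Rayleigh fading channel}, IEEE Trans. Inform. Theory \textbf{50} (2004), 702--714.
\bibitem[Cas69]{Cassels} J.~W.~S.~Cassels, \emph{On a conjecture of R.~M.~Robinson about sums of roots of unity}, J. Reine Angew. Math. \textbf{238} (1969), 112--131.
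\bibitem[CLR95]{CLR} M.~D.~Choi, T.~Y.~Lam and B.~Reznick, \emph{Sums of squares of real polynomials}, Proc. Sympos. Pure Math. \textbf{58}, Part 2 (1995), 103--126.
\bibitem[DGMY25]{DGMY} N.~Daans, S.~Gajović, S.~H.~Man and P.~Yatsyna, \emph{Pythagoras numbers for infinite algebraic fields}, arXiv:2502.11222.
\bibitem[ES06]{ES} F.~Eisenbrand and G.~Shmonin, \emph{Carathéodory bounds for integer cones}, Oper. Res. Lett. \textbf{34} (2006), 564--568.
\bibitem[KY21]{KY} V.~Kala and P.~Yatsyna, \emph{Lifting problem for universal quadratic forms}, Adv. Math. \textbf{377} (2021), 107497.
\bibitem[Lox72]{Loxton} J.~H.~Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.
\bibitem[Sch80]{Scharlau} R.~Scharlau, \emph{On the Pythagoras number of orders in totally real number fields}, J. Reine Angew. Math. \textbf{316} (1980), 208--210.
\bibitem[Sie21]{Siegel} C.~L.~Siegel, \emph{Darstellung total positiver Zahlen durch Quadrate}, Math. Z. \textbf{11} (1921), 246--275.
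\end{thebibliography}

\end{document}
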